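# Exact Stability Criteria for Moving Step Trains on Crystal Surfaces

Claude

*Autonomous unpublished manuscript*

**ABSTRACT**

The stability of an equidistant step train in the Burton–Cabrera–Frank model is analyzed without the quasi-static approximation, for perturbations of every wavevector and complex frequency. For symmetric attachment, suppose that the supersaturation obeys $\Delta\le1$ or that the Péclet number is at most $\pi$. We prove that the train is stable against bunching, and that whenever it is unstable the fastest mode is a non-oscillatory, in-phase meander. This gives the exact threshold line tension. It equals the long-wave threshold of Liu and Metiu for $\Delta\le\sqrt3/2$, but can exceed it near $\Delta=1$. The bound $\Delta\le1$ is optimal: for every $\Delta>1$, widely spaced steps bunch. Related results are proved for one-sided attachment. Finally, the symmetric train is shown to be nonlinearly stable against periodic displacements of straight steps.

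## 1. INTRODUCTION

A vicinal crystal surface grows by the advance of its atomic steps, and it stays smooth only while they remain straight and evenly spaced. The standard description of this motion is that of Burton, Cabrera and Frank (BCF) [1], in which steps are moving sinks for adatoms diffusing on the terraces. A uniform train can fail by bunching [2] or by meandering [3]. Both instabilities are well understood in the quasi-static approximation, which gives an explicit growth rate for each wavevector [4,5].

When the time dependence of diffusion is kept, each wavevector has infinitely many complex growth rates. Ghez, Cohen and Keller [6] obtained a perturbative stability criterion for straight steps, and Keller, Cohen and Merchant [7] considered rapid growth. Later work showed that transient and advective terms can themselves promote bunching [9,10]. Guin and co-workers [11] computed the bunching spectrum for general attachment kinetics and found that these terms matter even at slow deposition.

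The closest work to ours is that of Liu and Metiu [8], who derived a time-dependent stability equation containing both kinds of perturbation. In analyzing it, they took the in-phase meander to be the most unstable one and located its threshold by a long-wave expansion. They inferred stability against bunching from expansions, approximations and numerical solution. To our knowledge, these conclusions have not been proved, nor has their range of validity been determined.

Sections 2 and 3 reduce the stability equation to the condition that an entire function take a value on an ellipse. Section 4 uses this form to control all the roots at once. The conclusions of Ref. 8 are proved in an explicit parameter range, which includes slow growth without desorption. Both the threshold formula and the absence of bunching are shown to fail for sufficiently fast steps. Section 5 treats one-sided attachment, and section 6 the nonlinear problem. Throughout, attachment on each side of a step is either instantaneous or blocked, and elastic interactions are omitted.

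## 2. THE MODEL AND ITS STEADY STATES

In Ref. 8 lengths are measured in units of the adatom diffusion length. A train has spacing $\lambda$, speed $V$ and capillary length $d_0$. The supersaturation $\Delta$ is the excess adatom density far from any step, divided by the density of a solid layer. We rescale lengths by $\lambda$ and times by $\lambda^2$. The excess density $w$ in the symmetric model then obeys

$$\partial_tw=\nabla^2w-\sigma^2w+F, \tag{2.1}$$

$$v=[(\nabla w)_+-(\nabla w)_-]\cdot\mathbf n,\qquad w_{\rm step}=d\,\kappa . \tag{2.2}$$

Here $v$ is the normal velocity, $\kappa$ the curvature, $\sigma=\lambda$, $F=\Delta\lambda^2>0$ and $d=d_0/\lambda\ge0$. We also allow $\sigma=0$ with $F>0$, which is deposition without desorption ($\Delta=\infty$).

Let the train move along $z$ with speed $2P>0$, so that $2P=V\lambda$ is the Péclet number. Put

$$f=\frac{\sinh m}{m},\qquad g=\cosh m,\qquad m_0^2=P^2+\sigma^2 .$$

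We regard $f$ and $g$ as entire functions of $m^2$, and primes on them denote $d/d(m^2)$. Thus $g'=f/2$. Solving $y''+2Py'=(m^2-P^2)y$ on $0<z<1$ gives

$$fy'(0)=-(g+Pf)\,y(0)+e^{P}y(1),\qquad fy'(1)=-e^{-P}y(0)+(g-Pf)\,y(1). \tag{2.3}$$

Apply this with $m=m_0$ to $y=\Delta-\bar w$, where $\bar w$ is the steady profile. The result is

$$\Delta=D(m_0),\qquad \bar w'(0)=P+C(m_0),\qquad \bar w'(1)=-P+C(m_0). \tag{2.4}$$

With $B(a)=1/(e^a-1)$, the two functions are

$$D(M)=\frac{P\sinh M}{M(\cosh M-\cosh P)}=\frac PM\,[1+B(M+P)+B(M-P)], \tag{2.5}$$

$$C(M)=P\,\frac{(P/M)\sinh M-\sinh P}{\cosh M-\cosh P}=\frac PM\,[P+(M+P)B(M+P)-(M-P)B(M-P)]. \tag{2.6}$$

The expansion $a/2+aB(a)=1+\sum_{j\ge1}2a^2/(a^2+Q_j^2)$, with $Q_j=2\pi j$, gives

$$C(M)=\sum_{j\ge1}\frac{8P^2Q_j^2}{(M^2-P^2+Q_j^2)^2+4P^2Q_j^2}. \tag{2.7}$$

Hence $D$ and $C$ are positive and decreasing for $M>P$. For $\sigma=0$ one finds $F=2P$ and $\bar w=(1-e^{-2Pz})/(1-e^{-2P})-z$, and the slopes in (2.4) remain correct.

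We shall need the bound

$$C(M)\le\bar c\equiv C(P)=P\coth P-1\le P\tanh(P/3). \tag{2.8}$$

The last inequality is equivalent to $3t\cosh t\le\sinh2t+\sinh t$ at $t=2P/3$. This holds term by term in the Taylor series, because $3(2j+1)\le2^{2j+1}+1$.

## 3. EQUATION FOR THE NORMAL MODES

Displace step $n$ by a small multiple of $e^{st+ikx+in\theta}$, where $-\pi<\theta\le\pi$. In the moving frame, the density perturbation $y$ on the terrace $0<z<1$ satisfies (2.3) with

$$m^2=m_k^2+s,\qquad m_k^2=m_0^2+k^2 .$$

For ${\rm Re}\,s\ge0$ we have $f\ne0$, so every such mode does displace the steps. Define

$$c=C(m_0)-dk^2\le\bar c .$$

Since $\bar w''(0)-\bar w''(1)=-4P^2$, the linearization of (2.2) is

$$y(0)=-(P+c),\qquad y(1)=(P-c)e^{i\theta},\qquad s=-4P^2+y'(0)-e^{-i\theta}y'(1). \tag{3.1}$$

Substitution of (2.3) yields

$$H(s)\equiv(s+2P^2)f-2cg=X\cos\theta+iY\sin\theta, \tag{3.2}$$

$$X=2P\sinh P-2c\cosh P,\qquad Y=2P\cosh P-2c\sinh P. \tag{3.3}$$

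This is the stability equation of Ref. 8 with its geometric series summed. By (2.8), $X$ and $Y$ are positive. Also $Y^2-X^2=4(P^2-c^2)$.

As $\theta$ varies, the right side of (3.2) traces an ellipse. So $s$ is a root for some $\theta$ exactly when

$$\Phi(s)\equiv\frac{({\rm Re}\,H)^2}{X^2}+\frac{({\rm Im}\,H)^2}{Y^2}-1=0. \tag{3.4}$$

It is useful to write $H=fT$, where

$$T=s+2P^2-2c\Lambda,\qquad \Lambda=m\coth m=1+\sum_{j\ge1}\Big(2-\frac{2\pi^2j^2}{m^2+\pi^2j^2}\Big),\qquad f=\prod_{j\ge1}\Big(1+\frac{m^2}{\pi^2j^2}\Big). \tag{3.5}$$

The function $f$ has order $1/2$ and only negative zeros. By Laguerre's theorem the same is true of $f'$ [12]. Therefore $f'/f$ and $f''/f'$ are positive and decreasing for $m^2\ge0$. In particular $ff''\le f'^2$.

## 4. LOCATION OF THE SPECTRUM

Assume that

$$P\le\pi/2\qquad\text{or}\qquad\Delta\le1. \tag{4.1}$$

The next two subsections prove that, for every $k$ and $d\ge0$,

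$$s\ge0,\ H(s)\ge X\quad\Longrightarrow\quad H'(s)>0\ \text{ and }\ \Phi(s+i\omega)>0\ \text{ for all real }\omega\ne0. \tag{4.2}$$

By conjugation we may take $\omega>0$. We fix such an $s$ and write $h_j=H^{(j)}(s)/j!$. A bound $|H|>X$ is not enough, because the ellipse is taller than it is wide when $|c|<P$.

### 4.1. Slow Steps

Let $P\le\pi/2$. Then $c\le P^2/3<1$. With $a=s+2P^2$,

$$h_1=(1-c)f+af',\qquad h_2=(1-c/2)f'+af''/2. \tag{4.3}$$

In particular $H'>0$ on $[0,\infty)$.

*The zeros of $H$ are real.* It suffices to consider $T$. If $c\le0$, then ${\rm Im}\,T$ has the sign of ${\rm Im}\,m^2$, so $T$ has no non-real zero.

If $c>0$, let $-e_j=-m_k^2-\pi^2j^2$ be the poles of $T$. Then $T\to+\infty$ at both ends of $(-e_1,\infty)$. At the point $-2P^2$ we have $m^2\ge-P^2\ge-\pi^2/4$, so $\Lambda\ge0$ and $T\le0$. Thus $T$ has two zeros $s_1,s_2>-e_1$, counted with multiplicity. Taking the second divided difference of (3.5) gives, for complex $S$,

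$$\frac{T(S)}{(S-s_1)(S-s_2)}=\sum_{j\ge1}\frac{4c\pi^2j^2}{(s_1+e_j)(s_2+e_j)(S+e_j)}. \tag{4.4}$$

The right side has nonzero imaginary part off the real axis, which proves the assertion.

All the zeros lie to the left of $s$, and there are infinitely many because $H$ has order $1/2$. Hadamard's theorem gives

$$H(s+i\omega)=h_0\Pi,\qquad \Pi=\prod_{j\ge1}(1+it_j),\qquad t_1\ge t_2\ge\dots>0,$$

with $\sum t_j=\omega h_1/h_0$ and $\sum t_j^2=\omega^2(h_1^2-2h_0h_2)/h_0^2$.

*An inequality for the product.* Let $\Pi_j=\prod_{l>j}(1+it_l)$. Telescoping gives

$$\Pi-1=\sum it_j\Pi_j,\qquad |\Pi|^2-1=\sum t_j^2|\Pi_j|^2 .$$

The $|\Pi_j|$ decrease strictly, so the Cauchy–Schwarz inequality gives

$$|\Pi-1|^2<\Big(\sum t_j\Big)\sum t_j|\Pi_j|^2 .$$

Moreover $\sum_{j,l}t_jt_l(t_j-t_l)(|\Pi_j|^2-|\Pi_l|^2)\ge0$, that is,

$$\Big(\sum t_j^2\Big)\sum t_j|\Pi_j|^2\le\Big(\sum t_j\Big)\sum t_j^2|\Pi_j|^2 .$$

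Together these yield $(\sum t_j^2)\,|\Pi-1|^2<(\sum t_j)^2(|\Pi|^2-1)$. Since $|{\rm Im}\,\Pi|\le|\Pi-1|$, we obtain at $s+i\omega$

$$\frac{({\rm Re}\,H)^2}{h_0^2}+\frac{2h_2}{h_0h_1^2}\,({\rm Im}\,H)^2>1. \tag{4.5}$$

*Comparison with the ellipse.* Because $h_0\ge X$, (4.5) implies (4.2) provided that

$$X\,h_1^2/h_2\ge2Y^2. \tag{4.6}$$

Hold $P$ and $c$ fixed, and treat $a\ge2P^2$ and $m^2\ge P^2$ in (4.3) as independent variables. The $a$-derivative of $h_1^2/h_2$ has the sign of

$$(2-c)f'^2-\tfrac12(1-c)ff''+\tfrac12af'f''>0 .$$

At fixed $a$, both $h_1$ and

$$\frac{h_1}{h_2}=\frac{(1-c)f/f'+a}{1-c/2+af''/(2f')}$$

increase with $m^2$. It therefore suffices to check (4.6) at $a=2P^2$, $m=P$. There the identities $2m^2f'=g-f$ and $4m^2f''=f-6f'$ give

$$Y=2Ph_1,\qquad X-8P^2h_2=2f\,(\bar c-c)\ge0. \tag{4.7}$$

This proves (4.6), and hence (4.2) for slow steps.

### 4.2. Fast Steps

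Now let $P>\pi/2$ and $\Delta\le1$. Here $H$ may have non-real zeros, so we estimate its two factors separately.

Put $M=(m_k^2+s)^{1/2}$ and $r=M-P$. Since $D(M)\le\Delta\le1$, (2.5) gives $P/M\le1-e^{-r}$, or

$$M\le re^r. \tag{4.8}$$

Thus $r(e^r-1)\ge P>\pi/2$, so $r>0.9$ and $M>2$.

In the expansion $\Lambda=m+2\sum_{j\ge1}me^{-2jm}$, each term of the sum is a decreasing convex function of $m^2$ for $m>1$. Hence $\Lambda'\le1/(2M)$ and $-\Lambda''\le1/(4M^3)$ at $m=M$. The partial fractions (3.5) show that

$$0\le{\rm Im}\,\Lambda(M^2+i\omega)\le\omega\Lambda',\qquad 0\le{\rm Re}\,\Lambda(M^2+i\omega)-\Lambda(M^2)\le-\tfrac12\omega^2\Lambda''.$$

Define $c_+=\max(c,0)$ and

$$\tau=1-\frac{c_+}M>0,\qquad q=\frac{c_+}{4M^3},\qquad T_0=\frac X{f(M^2)},\qquad \varphi=\frac{f'(M^2)}{f(M^2)} .$$

Then $T(s)\ge T_0$ and $T'(s)\ge\tau$, so $H'(s)>0$. At $s+i\omega$ we have

$${\rm Im}\,T\ge\tau\omega,\qquad {\rm Re}\,T\ge T_0-q\omega^2,\qquad |f|>f(M^2),\qquad 0<\arg f\le\varphi\omega, \tag{4.9}$$

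where the last two bounds follow from the product for $f$.

If $c\le-P$, then $q=0$ and $|H|>X\ge Y$, so $\Phi>0$. Otherwise $|c|<P$, and we set

$$\xi=P-{\rm artanh}(c/P)\ge2P/3 .$$

Then $X/Y=\tanh\xi$ and $X=2\sqrt{P^2-c^2}\,\sinh\xi$. We claim that

$$\alpha\equiv\frac{T_0\varphi}{\tau}\le\frac23(\cosh\xi-1),\qquad \epsilon\equiv\frac{2T_0q}{\tau^2}\le\frac13\tanh^2\xi. \tag{4.10}$$

For the first bound, monotonicity of $f'/f$ and (2.8) give $2P\varphi\le\bar c/P\le\tanh(\xi/2)$. Therefore $X\varphi\le\sinh\xi\tanh(\xi/2)=\cosh\xi-1$. Also $M-\bar c=r+1-2PB(2P)>1.7$, and $\sinh M/M^2>0.9$ for $M\ge2$. Hence

$$f(M^2)\,\tau=(M-c_+)\frac{\sinh M}{M^2}>\frac32 ,$$

as required.

For the second bound we may assume $c>0$. We have $X\le2(P-c)\cosh P$, $(M-c)^2\ge4r(P-c)$ and $\cosh P/\sinh M\le1.1\,e^{-r}$. With (4.8) and (2.8) these give

$$\epsilon=\frac{cX}{2(M-c)^2\sinh M}\le\frac{1.1\,c}{4re^r}\le\frac c{3M}\le\frac13\tanh\frac P3\le\frac13\tanh^2\frac{2P}3 .$$

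The last step is the inequality $(1+t^2)^2\le4t$ at $t=\tanh(P/3)\in[1/3,1]$. It holds at both endpoints, and hence throughout by convexity. This proves (4.10).

Return now to the point $s+i\omega$. By (4.9), $({\rm Re}\,T)^2\ge T_0^2-2T_0q\omega^2$, so $|T|^2-T_0^2\ge(1-\epsilon)({\rm Im}\,T)^2$. Define $J$ and $\vartheta\in(0,\pi/2]$ by

$$J=|T|\sin\vartheta=\max\Big\{{\rm Im}\,T,\ \sqrt{|T|^2-T_0^2}\Big\}.$$

Then

$$|T|^2-T_0^2\ge(1-\epsilon)J^2,\qquad |T|\cos\vartheta\le T_0,\qquad \omega\le J/\tau .$$

The argument of $H$ lies within $\vartheta+\varphi\omega$ of a multiple of $\pi$. Concavity of the sine on $[0,\pi/2]$ therefore gives

$$|T|\,|\sin\arg H|\le|T|(\sin\vartheta+\varphi\omega\cos\vartheta)\le(1+\alpha)J .$$

By (4.10),

$$(1+\alpha)^2\le\big(\tfrac13+\tfrac23\cosh\xi\big)^2\le\tfrac13+\tfrac23\cosh^2\xi\le(1-\epsilon)\cosh^2\xi .$$

Combining these estimates,

$$X^2(1+\Phi)=|f|^2\Big(|T|^2-\frac{|T|^2\sin^2\arg H}{\cosh^2\xi}\Big)\ge|f|^2T_0^2>X^2 .$$

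This completes the proof of (4.2).

### 4.3. The Dominant Mode and the Meandering Threshold

Since $H(s)\to\infty$ as $s\to\infty$, (4.2) shows that $\{s\ge0:H(s)\ge X\}$ is a half-line $[s_*,\infty)$, with $H>X$ in its interior. The only possible root of (3.2) with ${\rm Re}\,s\ge s_*$ is then $s=s_*$, $\theta=0$. Furthermore, by (2.6),

$$H(0)-X=2(\cosh m_k-\cosh P)\,[\,dk^2-C(m_0)+C(m_k)\,].$$

We have arrived at the main result.

**Theorem 1.** *Let $\Delta\le1$ or $V\lambda\le\pi$, and fix $k$ and $d\ge0$.*

*(a) If $dk^2>C(m_0)-C(m_k)$, every mode decays, for every $\theta$.*

*(b) If equality holds, every mode decays except the neutral mode $s=\theta=0$. This case includes $k=0$, so the train is stable against bunching at all wavelengths.*

*(c) If $dk^2<C(m_0)-C(m_k)$, there is exactly one positive real in-phase growth rate $s_*$. Every other mode with this $k$, for any $\theta$, has ${\rm Re}\,s<s_*$.*

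*Consequently the train has no growing mode if and only if*

$$d\ge d_c=\sup_{k>0}\frac{C(m_0)-C(m_k)}{k^2}. \tag{4.11}$$

The $k\to0$ limit of this quotient is $d_{LM}=-dC/d(M^2)$ at $M=m_0$. For $\sigma>0$, differentiation of (2.6) gives

$$d_{LM}=\frac P{2m_0^2}\,[\Delta+\chi(m_0+P)-\chi(m_0-P)],\qquad \chi(a)=\frac{ae^a}{(e^a-1)^2}. \tag{4.12}$$

Multiplied by $\lambda$, this is the threshold of Ref. 8. It equals $d_c$ if $C$ is convex in $M^2$ for $M\ge m_0$.

The $j$th term of (2.7) is convex wherever $\sqrt3\,(M^2-P^2+Q_j^2)\ge2PQ_j$. Since $\sigma^2+Q_j^2\ge2Q_j\max(\sigma,\pi)$, all terms are convex for $M\ge m_0$ when $P\le\sqrt3\max(\sigma,\pi)$. This holds if $P\le\pi/2$. It also holds if $\Delta\le\sqrt3/2$, because (2.5) gives $P/m_0<\Delta$.

Convexity can fail, however. Take $\Delta=1$, and write $M=m_0$, $r=M-P$. Then (2.5) reads $r=P[B(r)+B(M+P)]$, so

$$\tfrac12r(e^r-1)\le P\le r(e^r-1).$$

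As $\lambda^2=r(2P+r)\to\infty$, it follows that $r\to\infty$, $r/P\to0$ and $Pre^{-r}\to\infty$. By (2.6),

$$4M^2\frac{d^2C}{d(M^2)^2}=\frac{3P^2}{M^3}-(1+o(1))\,re^{-r}+O(Pe^{-2P}),$$

which is negative for large $\lambda$. The sign persists if $m_0$ is increased slightly at fixed $P$, which makes $\Delta<1$. The quotient in (4.11) then rises above $d_{LM}$ at small $k$, and it tends to zero at large $k$.

**Theorem 2.** *If $\Delta\le\sqrt3/2$ or $V\lambda\le\pi$, then $d_c=d_{LM}$. There are trains with $\Delta<1$ for which $d_c>d_{LM}$. For these the long-wave criterion does not ensure stability, and meandering sets in at a finite wavelength.*

### 4.4. Bunching of Fast Steps

We now show that a restriction such as (4.1) is necessary. Set $k=0$ and take the $h_j$ at $s=0$, so that $h_0=X<Y$. Then

$$\Phi(i\omega)=\Big(\frac{h_1^2}{Y^2}-\frac{2h_2}X\Big)\omega^2+\Big(\frac{h_2^2}{X^2}+\frac{2h_4}X-\frac{2h_1h_3}{Y^2}\Big)\omega^4+O(\omega^6). \tag{4.13}$$

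Since $\Phi(s+i\omega)\to\infty$ as $s\to+\infty$, a negative value of $\Phi(i\omega)$ implies a growing mode.

First fix $\Delta>1$ and let $\lambda\to\infty$, again with $M=m_0$ and $r=M-P$. By (2.5), $2B(r)>\Delta-1$, so $r$ is bounded. Hence $P\to\infty$, $P/M\to1$ and $B(r)\to\Delta-1$. Thus $rB(r)$ tends to a limit $b\in(0,1)$, and (2.6) gives $P-C=r[1+B(r)]+o(1)$. At $s=0$ we find

$$T=\frac Xf\sim2Mb,\qquad T'=O(M^{-1}),\qquad T''\sim\frac1{2M^2},\qquad (\log f)''\sim-\frac1{4M^3}.$$

Therefore

$$\frac{2h_2}X-\frac{h_1^2}{X^2}=(\log H)''=\frac{b^{-1}-1+o(1)}{4M^3}>0 .$$

As $Y>X$, the first coefficient in (4.13) is negative.

Next take $\sigma=0$, so that $c=\bar c$ and $m=P$. The first coefficient vanishes by (4.7). Put

$$\delta=1-\frac{P^2}{\sinh^2P},\qquad Z=P^2-c-c^2=c+\delta .$$

Use the recursion $4m^2f^{(j)}=f^{(j-2)}-(4j-2)f^{(j-1)}$. After division by the common factor $f(P^2)$, one finds $X=2Z$, $Y=2P$, $h_1=1$ and

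$$h_2=\frac Z{4P^2},\qquad h_3=\frac{3c^2+6c-2P^2}{24P^4},\qquad h_4=\frac{(P^2+15)Z-30c}{192P^6}.$$

The second coefficient in (4.13) is then

$$\frac{12\delta-15+30\delta/Z}{192P^6}.$$

Since $0<\delta<1$ and $c>P-1$, we have $\delta/Z<1/P$. The coefficient is therefore negative for $P\ge10$.

**Theorem 3.** *For every $\Delta>1$, all sufficiently widely spaced trains are linearly unstable to bunching. Hence trains of all spacings are stable against bunching if and only if $\Delta\le1$. Without desorption, the train is stable against bunching for Péclet numbers up to $\pi$ and unstable for Péclet numbers of $20$ or more.*

The interval between $\pi$ and $20$ is not decided here.

## 5. ONE-SIDED ATTACHMENT KINETICS

The method also applies to the two one-sided models of Ref. 8. In these, $w=d\kappa$ holds on one side of each step and $\mathbf n\cdot\nabla w=0$ on the other. Let $\sigma>0$, and put $E=m^2-P^2$ and $G_\pm=g\pm Pf$. A subscript $0$ denotes evaluation at $m=m_0$.

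The function $\Lambda$ maps the upper half-plane to itself, exceeds $P$ for $E\ge0$, and tends to infinity with $E$. The standard representation of such meromorphic functions [12] gives

$$\frac f{G_\pm}=\frac1{\Lambda\pm P}=\sum_j\frac{\rho_j^\pm}{E+\nu_j^\pm},\qquad \rho_j^\pm,\ \nu_j^\pm>0. \tag{5.1}$$

So $G_\pm$ vanishes only at negative $E$, and is positive and increasing for $E\ge0$. Also $Ef/G_\pm$ has a partial fraction expansion with residues of the same sign as those of $\Lambda$.

### 5.1. Growth

Here atoms attach from the terrace ahead. Equation (2.3) gives the steady state relations

$$2P=Ff_0/G_{-,0},\qquad \bar w''(0)=-A,\qquad \bar w''(1)=-e^{-P}R,$$

where $A=4P^2+F$ and $R=F/G_{-,0}$. The linearized conditions are $y(0)=dk^2-2P$, $y'(1)=e^{-P+i\theta}R$ and $s=-A+y'(0)$. Hence

$$H_g(s)\equiv(s+A)G_--(2P-dk^2)Ef=Re^{i\theta}. \tag{5.2}$$

Suppose that $\Delta\le1/2$. Since $\Lambda_0>m_0$, we have $2P<\Delta(m_0+P)$. Thus $\sigma^2>8P^2$, and so $A<\sigma^2$.

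If $dk^2<2P$, then $H_g/G_-$ is convex to the right of its poles. It is negative at $s=-A$, where $E>0$. The argument of (4.4) then shows that all its zeros are real. If $dk^2\ge2P$, it maps the upper half-plane to itself, with the same consequence.

In either case $H_g$ is strictly increasing to the right of any $s\ge0$ at which it is positive. Its Hadamard product gives $|H_g(s+i\omega)|>H_g(s)$ at such points. Since the right side of (5.2) lies on a circle, this is the analogue of (4.2).

The condition $H_g(0)\ge R$ can be written

$$dk^2\ge U(\sigma^2)-U(\sigma^2+k^2),\qquad U(E)=\frac{AG_--R}{Ef},$$

because $U(\sigma^2)=2P$. The function $U$ tends to zero on the circles $|m|=\pi(j+\frac12)$, so it is the sum of its pole terms. Its residues at $E=0$ and at $m^2=-\pi^2j^2$ are

$$\frac{Ae^{-P}-R}{f(P^2)}\qquad\text{and}\qquad\frac{2\pi^2j^2\,[A-(-1)^jR]}{P^2+\pi^2j^2}.$$

All are positive, because $A=R(g_0+Pf_0)>Re^P$. So $U$ is convex for $E>0$.

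**Theorem 4.** *In one-sided growth with $\Delta\le1/2$, trains of every spacing are stable against bunching. At any $k$ with a growing mode, the fastest mode is real and in phase. There is no growing mode if and only if $d\ge-U'(\sigma^2)$.*

### 5.2. Evaporation

Now exchange occurs with the terrace behind the moving step, and $\Delta$ denotes the undersaturation. Put $R=F/G_{+,0}$. At $k=0$ the linearized conditions are $y'(0)=e^PR$, $y(1)=2Pe^{i\theta}$ and $s=F-4P^2-e^{-i\theta}y'(1)$. They give

$$H_e(s)\equiv(s+4P^2-F)G_++2PEf=-Re^{-i\theta},\qquad H_e(0)=-R. \tag{5.3}$$

By (5.1), $H_e/G_+$ maps the upper half-plane to itself and increases to infinity on $[0,\infty)$. So $H_e$ has only real zeros, exactly one of them positive, and $|H_e(i\omega)|>R$ for $\omega\ne0$.

For $\theta\ne0$ and $0\le\rho\le R$, the function $H_e+\rho e^{-i\theta}$ therefore has no zero on the imaginary axis. Its zeros in the right half-plane stay bounded, so their number does not depend on $\rho$. *Thus, at every undersaturation and spacing, each $\theta\ne0$ has exactly one growing bunching mode.*

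## 6. NONLINEAR MOTION OF STRAIGHT STEPS

We return to the symmetric model. Consider straight steps at $z=n+2Pt+\zeta_n(t)$, in a configuration that repeats after $N$ steps. Map terrace $n$, of width $\ell_n=1+\zeta_{n+1}-\zeta_n$, linearly onto $0<\eta<1$. Then (2.1) and (2.2) become exactly

$$\partial_tw_n=\frac{w_n''}{\ell_n^2}+\frac{(1-\eta)v_n+\eta v_{n+1}}{\ell_n}\,w_n'-\sigma^2w_n+F,\qquad w_n(0)=w_n(1)=0, \tag{6.1}$$

$$\dot\zeta_n=v_n-2P,\qquad v_n=\frac{w_n'(0)}{\ell_n}-\frac{w_{n-1}'(1)}{\ell_{n-1}}. \tag{6.2}$$

We use Theorem 2.1 of Prüss, Simonett and Zacher [13]. It concerns $\dot u+\mathcal A(u)u=\mathcal F(u)$ on densely embedded Banach spaces $\mathcal X_1\subset\mathcal X_0$, with trace space $\mathcal X=(\mathcal X_0,\mathcal X_1)_{1-1/p,p}$. Its hypotheses at an equilibrium $u_*$ are:

1. $(\mathcal A,\mathcal F)$ is $C^1$ from a neighborhood of $u_*$ in $\mathcal X$ to $\mathcal L(\mathcal X_1,\mathcal X_0)\times\mathcal X_0$, and $\mathcal A(u_*)$ has maximal $L_p$-regularity.
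2. The nearby equilibria form a $C^1$ manifold whose tangent space is the kernel of the linearization.
3. Zero is a semisimple eigenvalue of the linearized generator, and the rest of its spectrum has negative real part.

Under these hypotheses $u_*$ is stable in $\mathcal X$, and solutions starting nearby exist for all time and converge exponentially to an equilibrium.

Take $p>3$, $\mathcal X_0=L_p(0,1)^N\times\mathbb R^N$ and $\mathcal X_1=(W_p^2\cap W^1_{p,0})^N\times\mathbb R^N$. The densities in $\mathcal X$ lie in $W_p^{2-2/p}\subset C^1[0,1]$. Let $\mathcal A$ act as $-\ell_n^{-2}\partial_\eta^2$ on $w_n$ and as zero on $\zeta_n$. It has maximal regularity, and the remaining terms are smooth from $\mathcal X$ to $\mathcal X_0$. So hypothesis 1 holds.

The linearization has compact resolvent and decomposes into the phases $\theta\in2\pi\mathbb Z/N$. The substitution

$$y_n=\delta w_n-[(1-\eta)\zeta_n+\eta\zeta_{n+1}]\,\bar w'$$

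turns it into the problem of section 3 with $k=0$. By Theorem 1, its only eigenvalue with ${\rm Re}\,s\ge0$ is $s=0$, and the eigenspace is spanned by the translation.

A Jordan block would give a linearized solution with $\zeta_n=t$ and $y=ty_0+y_1$. Uniqueness for the Dirichlet problem identifies $y_1$ with the $s$-derivative at $s=0$ of the mode profile. The velocity law would then require $\partial_s[(H-X)/f]=0$ at $s=0$. This contradicts $H'(0)>0$, so zero is algebraically simple and hypothesis 3 holds.

By the implicit function theorem, all nearby equilibria then lie on a single $C^1$ curve. That curve must be the line of translates, which gives hypothesis 2.

**Theorem 5.** *Let $\Delta\le1$ or $V\lambda\le\pi$. For every $N$ and $p>3$, the uniform train is nonlinearly stable in $\mathcal X$ under $N$-periodic perturbations of the step positions and adatom density. Every solution of (6.1) and (6.2) that starts sufficiently close exists for all time and converges exponentially to a translate of the uniform train.*

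The size of the neighborhood and the rate of convergence may depend on $N$.

## REFERENCES

1. W.K. Burton, N. Cabrera and F.C. Frank, *Phil. Trans. R. Soc. A* **243**, 299 (1951).
2. R.L. Schwoebel and E.J. Shipsey, *J. Appl. Phys.* **37**, 3682 (1966).
3. G.S. Bales and A. Zangwill, *Phys. Rev. B* **41**, 5500 (1990).
4. A. Pimpinelli, I. Elkinani, A. Karma, C. Misbah and J. Villain, *J. Phys.: Condens. Matter* **6**, 2661 (1994).
5. C. Misbah, O. Pierre-Louis and Y. Saito, *Rev. Mod. Phys.* **82**, 981 (2010).
6. R. Ghez, H.G. Cohen and J.B. Keller, *Appl. Phys. Lett.* **56**, 1977 (1990); *J. Appl. Phys.* **73**, 3685 (1993).
7. J.B. Keller, H.G. Cohen and G.J. Merchant, *J. Appl. Phys.* **73**, 3694 (1993).
8. F. Liu and H. Metiu, *Phys. Rev. E* **49**, 2601 (1994); arXiv:cond-mat/9312003.
9. B. Ranguelov and S. Stoyanov, arXiv:physics/0703265 (2007).
10. M. Dufay, T. Frisch and J.-M. Debierre, arXiv:cond-mat/0703749 (2007).
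11. L. Guin, M.E. Jabbour, L. Shaabani-Ardali, L. Benoit-Maréchal and N. Triantafyllidis, *Phys. Rev. Lett.* **124**, 036101 (2020); L. Guin, M.E. Jabbour, L. Shaabani-Ardali and N. Triantafyllidis, *J. Mech. Phys. Solids* **156**, 104582 (2021).
12. B.Ya. Levin, *Distribution of Zeros of Entire Functions* (American Mathematical Society, Providence, 1980).
13. J. Prüss, G. Simonett and R. Zacher, *J. Differential Equations* **246**, 3902 (2009); arXiv:0807.1539.
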